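# Kurzweil's theorem for interval exchanges and translation surfaces without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaika extended Kurzweil's shrinking target theorem to interval exchange transformations and to flows on every translation surface, for non-increasing radii. We remove the monotonicity hypothesis. For any sequence $a_n\ge0$ with divergent sum, almost every interval exchange $T$ satisfies $|T^nx-y|<a_n$ infinitely often for almost every $(x,y)$. This answers a question of Chaika. On every translation surface we prove a necessary and sufficient criterion for an arbitrary radius function, valid for almost every direction, every centre and almost every speed. It contains Chaika's main theorem. We also treat arbitrarily moving centres and arbitrary measurable targets.

## 1. Introduction

Let $\pi$ be an irreducible permutation of $\{1,\dots,d\}$, $d\ge2$, and let $\Delta=\{\lambda\in\mathbb R^d:\lambda_i>0,\ \sum\lambda_i=1\}$ carry Lebesgue measure. Put $\beta_i=\lambda_1+\dots+\lambda_i$. The interval exchange transformation (IET) $T=T_\lambda$ of $[0,1)$ translates $I_i=[\beta_{i-1},\beta_i)$ into position $\pi(i)$. For a sequence $\mathbf a=(a_n)$ put
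$$S_\lambda(\mathbf a)=\{(x,y)\in[0,1)^2:\ |T_\lambda^nx-y|<a_n\text{ for infinitely many }n\}.$$

Let $Q$ be a compact connected translation surface with normalized area $\nu$ and open metric balls $B(y,r)$. Let $F_\theta^t$ be its unit-speed flow in direction $\theta$.

### Previous results

Extending Kurzweil's theorem on rotations [Ku], Chaika [C] proved the following.

* If $(a_n)$ is **non-increasing** and $\sum a_n=\infty$, then for almost every $\lambda$ the set $S_\lambda(\mathbf a)$ has full measure, as does each of its horizontal and vertical sections.
* (The main theorem of [C].) If $f$ is **non-increasing** and $\int^\infty f=\infty$, then on every $Q$, for almost every $\theta$, every $y$ and almost every $x$, we have $F_\theta^tx\in B(y,f(t))$ for arbitrarily large $t$.

Question 2 of [C] asks whether, for some non-monotone divergent sequence, $S_\lambda(\mathbf a)$ is null for a positive measure set of $\lambda$. Question 3 asks whether the centres of the targets may also move. Both answers are classical for rotations.

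Later work kept the monotonicity assumption. Chaika and Constantine [CC] found the asymptotic number of hits when $na_n$ is non-increasing, under a Diophantine condition on $T$. Fuchs and Kim [FK] gave an exact criterion for each rotation and monotone radii. Sanadhya [S] treated monotone radii with centres moving along a typical orbit of a typical rotation. Khinchin-type theorems for connections and recurrence are in [Ma, MTW]. To my knowledge, Question 2 has remained open.

### New results

**Theorem A.** Let $\pi$ be irreducible and let $a_n\ge0$ be any sequence. For almost every $\lambda$, the set $S_\lambda(\mathbf a)$ has measure $1$ if $\sum a_n=\infty$, and measure $0$ otherwise.

This settles Question 2. For example, given any integers $0<n_1<n_2<\cdots$, however sparse, $\liminf_k k\,|T_\lambda^{n_k}x-y|=0$ for almost every $(\lambda,x,y)$.

For any function $f:[0,\infty)\to[0,1]$, let $\mathcal A(f)$ be the area of the union of the open planar discs with centres $(t,0)$ and radii $f(t)$. If $f$ is measurable, then $\mathcal A(f)\ge2\int f$. If $f$ vanishes off the integers, then $\mathcal A(f)$ is comparable to $\sum f(n)^2$.

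**Theorem B.** Let $Q$ be any translation surface and $f:[0,\infty)\to[0,1]$ any function. Put
$$H(\theta,v,y)=\{x\in Q:\ F_\theta^{vt}x\in B(y,f(t))\text{ for arbitrarily large }t\}.$$

1. If $\mathcal A(f)=\infty$, then almost every $\theta$ has the following property: for **every** $y\in Q$, we have $\nu(H(\theta,v,y))=1$ for almost every $v>0$.
2. If $\mathcal A(f)<\infty$, then $\nu(H(\theta,v,y))=0$ for all $\theta,v,y$.

Theorem B contains the main theorem of [C]. Given a non-increasing $f$ with divergent integral, apply it to $g(t)=\min(f(2t),1)$, and for each $y$ choose one admissible $v\in[1,2]$. Since $g(t)\le f(vt)$, the unit-speed statement for $f$ follows.

**Theorem C.** Let $Q$ be any translation surface.

1. Let $y:[0,\infty)\to Q$ and $f:[0,\infty)\to[0,1]$ be any functions with $\mathcal A(f)=\infty$. For almost every $(\theta,v,x)$, we have $F_\theta^{vt}x\in B(y(t),f(t))$ for arbitrarily large $t$.
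2. Let $A_n\subset Q$ be any measurable sets with $\sum\nu(A_n)=\infty$. For almost every $(\theta,v,x)$, we have $F_\theta^{vn}x\in A_n$ for infinitely many $n$.

Theorem C answers an analogue of Question 3 for flows. I do not settle Question 3 for IETs. For non-monotone radii I also do not claim Theorem A for every $y$, or Theorems B(1) and C for a prescribed speed.

### Method and quoted results

There are two main new ingredients. The first is a Borel–Cantelli lemma that needs correlation bounds only at scales where the parameter is well behaved (Section 2). The second is a bound of the correct order in $\varepsilon$ for the probability that $|T^kx-x|<\varepsilon$ at one prescribed time $k$ (Lemma 5).

Fix a finite nonempty set $\Sigma\subset Q$ containing the cone points. Saddle connections join points of $\Sigma$. We use the following results.

* **Masur [M2].** There are at most $C_QL^2$ saddle connections of length at most $L$.
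* **Kerckhoff–Masur–Smillie [KMS].** For almost every $\theta$, the flow $F_\theta$ is uniquely ergodic. Thus the average of a continuous $g$ over a trajectory segment tends to $\int g\,d\nu$, uniformly as the length tends to infinity.
* **Keane [Ke].** For almost every $\lambda$, the orbits of $\beta_1,\dots,\beta_{d-1}$ are infinite and disjoint, and all forward orbits are dense. We discard the other $\lambda$.
* **Avila–Forni [AF].** If $\pi$ is irreducible and is not a cyclic shift $i\mapsto i+c \pmod d$, then almost every $T_\lambda$ is weakly mixing.
* **Induced maps [CFS, Ch. 5].** The first return time of a $d$-IET to a half-open subinterval takes at most $d+2$ values.

The letters $c,C$ denote positive constants that may change from line to line.

## 2. A Borel–Cantelli lemma with exceptional scales

A *scale* is a number $K\in\{1,2,4,\dots\}$. For integers $m\ne n$, let $K(m,n)$ be the scale $K$ with $K/2<|m-n|\le K$.

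**Proposition 1.** Let $(\Omega,\mathbb P)$ and $(X,\mu)$ be probability spaces, $Y$ a set, and $a_n\in[0,1]$ with $\sum a_n=\infty$. Let $b,\delta>0$. For each scale $K$ and each $D\ge1$, let $G(K,D)\subset\Omega$ be an event with
$$\mathbb P(\Omega\setminus G(K,D))\le CD^{-\delta}.\tag{1}$$
For $\omega\in\Omega$ and $y\in Y$, let $W_n=W_n^{\omega,y}\ge0$ be measurable functions on $X$ with
$$\int W_n\,d\mu\ge ca_n,\qquad \int W_mW_n\,d\mu\le R_{mn}(\omega).$$
Assume that the $R_{mn}:\Omega\to[0,\infty]$ are measurable and that
$$\mathbb E R_{nn}\le Ca_n,\qquad \mathbb E\big[R_{mn}\mathbf 1_{G(K(m,n),D)}\big]\le CD^ba_ma_n\quad(m\ne n,\ D\ge1).\tag{2}$$
Then for almost every $\omega$ and every $y$, the set $\{W_n>0\text{ infinitely often}\}$ has positive measure. It has full measure if, in addition, for this $(\omega,y)$,
$$\frac{\int\psi W_n\,d\mu}{\int W_n\,d\mu}\longrightarrow\int\psi\,d\mu\qquad(n\to\infty,\ a_n>0)\tag{3}$$
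for all $\psi$ in a set with dense span in $L^2(\mu)$.

Trimming events to obtain quasi-independence is a familiar strategy [BV], and so is the use of equidistribution to obtain full measure [BHV]. The difficulty here is that a typical $\omega$ may be exceptional at a positive proportion of scales, while each index interacts with others at many scales. We handle this by charging each pair to its lighter side, as in the heavy–light decomposition of trees.

*Proof.* Ignore indices with $a_n=0$, without renumbering. Replacing $G(K,D)$ by $G(K,D^{1/b})$ and $\delta$ by $\delta/b$, we may assume $b=1$. Fix $\eta>0$. Split the indices into consecutive finite blocks, each with total weight $\sum a_n\in[1,2]$. First consider one block $I$.

*Step 1: growth scales.* For $n\in I$ and $r>0$ put
$$M_r(n)=\sum_{m\in I,\ |m-n|\le r}a_m\in(0,2].$$
Call $K$ a *growth scale* for $n$ if $M_{2K}(n)\ge2M_{K/4}(n)$. Let $\Gamma(n)$ be the set of these scales.

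If $K,K'\in\Gamma(n)$ and $K'\ge8K$, then $M_{2K'}(n)\ge2M_{2K}(n)$. Splitting $\Gamma(n)$ according to $\log_2K$ modulo $3$, we obtain for every $s>0$
$$\sum_{K\in\Gamma(n)}M_{2K}(n)^s\le\frac{3\cdot2^s}{1-2^{-s}}.\tag{4}$$

Now let $m\ne n$ lie in $I$, and put $K=K(m,n)$. The closed intervals of radius $K/4$ about $m$ and $n$ are disjoint. Both lie within distance $2K$ of either point. Hence $K$ is a growth scale for whichever of $m,n$ has the smaller value of $M_{K/4}$.

*Step 2: trimming.* For a constant $A\ge2$, set $D_K(n)=A\,M_{2K}(n)^{-1/2}\ge1$ and
$$I(\omega)=\{n\in I:\ \omega\in G(K,D_K(n))\text{ for all }K\in\Gamma(n)\}.$$
By (1) and (4),
$$\mathbb P(n\notin I(\omega))\le CA^{-\delta}\sum_{K\in\Gamma(n)}M_{2K}(n)^{\delta/2}\le\eta$$
if $A$ is large enough, independently of $I$ and $n$.

Charge each pair $m\neq n$ to a member for which $K(m,n)$ is a growth scale. Then (2) and (4) give
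$$
\begin{aligned}
\mathbb E\sum_{m,n\in I(\omega)}R_{mn}
&\le 2C+2C\sum_{n\in I}a_n\sum_{K\in\Gamma(n)}D_K(n)M_K(n)\\
&\le 2C+2CA\sum_{n\in I}a_n\sum_{K\in\Gamma(n)}M_{2K}(n)^{1/2}\le C_\eta,
\end{aligned}
$$
where $C_\eta$ does not depend on $I$. By Markov's inequality, with probability at least $1-5\eta$,
$$\sum_{n\in I(\omega)}a_n\ge\tfrac12\qquad\text{and}\qquad\sum_{m,n\in I(\omega)}R_{mn}(\omega)\le C_\eta/\eta.\tag{5}$$

*Step 3: a weak limit.* By Fatou's lemma, with probability at least $1-5\eta$, condition (5) holds for infinitely many blocks. Fix such an $\omega$ and any $y$. Along those blocks the functions
$$Z_I=\frac{\sum_{n\in I(\omega)}W_n}{\sum_{n\in I(\omega)}\int W_n\,d\mu}$$
have integral $1$ and are bounded in $L^2(\mu)$. A subsequence converges weakly to some $Z$ with $\int Z=1$.

Let $X_N=\{W_n=0\text{ for all }n\ge N\}$. The functions $Z_I$ eventually vanish on $X_N$, so $\int_{X_N}Z=0$. Hence the increasing union $\bigcup_NX_N$ cannot have full measure. If (3) holds, then $Z=1$, and so every $X_N$ is null. Let $\eta\to0$ to finish. ∎

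## 3. Thin paths are rare

The *$\theta$-width* of a piecewise straight path on $Q$ is the sum of the lengths of the projections of its pieces onto the direction perpendicular to $\theta$. Its *holonomy* is the sum of the displacement vectors of its pieces, and is a homotopy invariant.

Call a path *essential* if it is a non-contractible loop, or if it has both endpoints in $\Sigma$ and nonzero holonomy. Paths may pass through $\Sigma$. In particular, every loop with nonzero holonomy is essential.

For $0<\rho\le L$, let $\mathcal G(L,\rho)$ be the set of $\theta$ for which no saddle connection has length at most $2L$ and $\theta$-width at most $2\rho$. The next lemma is a version of an estimate of Boshernitzan [B], also used in [C].

**Lemma 2.** The complement of $\mathcal G(L,\rho)$ has measure at most $C_QL\rho$. If $\theta\in\mathcal G(L,\rho)$, then every essential path of length at most $L$ has $\theta$-width greater than $\rho$.

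*Proof.* A saddle connection of length $\ell$ excludes a set of directions of measure at most $C\rho/\ell$. By Masur's bound and dyadic summation, the sum of $1/\ell$ over saddle connections with $\ell\le2L$ is at most $CL$. This proves the first claim.

Suppose an essential path has length at most $L$ and $\theta$-width at most $\rho$. Apply to $Q$ the linear map that divides the $\theta$-direction by $L$ and the perpendicular direction by $\rho$. The path now has length at most $2$.

Tighten it to a shortest path in its homotopy class, taken freely for a non-contractible loop and relative to the endpoints otherwise. The result is nonconstant. It is either a chain of saddle connections or a closed geodesic missing $\Sigma$. In the latter case, slide it parallel to itself until it meets $\Sigma$.

So the new surface has a saddle connection of length at most $2$. On $Q$ this saddle connection has length at most $2L$ and $\theta$-width at most $2\rho$. Hence $\theta\notin\mathcal G(L,\rho)$. ∎

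## 4. Interval exchanges

In this section $\mathbb P$ is normalized Lebesgue measure on $\Delta$. For $n\ge1$ let
$$O_n=\{T^j\beta_i:\ |j|\le n,\ 1\le i<d\}\cup\{1\}.$$
By irreducibility, $0=T\beta_i$ for some $1\le i<d$, so $0\in O_n$. The *$n$-gaps* are the intervals $[u,u')$ between consecutive points of $O_n$. Let $e(n)$ be the length of the shortest one. There are more than $2n$ gaps, so $e(n)\le1/(2n)$.

The map $T$ translates each $(n+1)$-gap into a single $n$-gap. Therefore
$$\text{if $J$ is a union of $n$-gaps and $j\ge0$, then $T^{-j}J$ is a union of $(n+j)$-gaps.}\tag{6}$$

**Lemma 3.** For each $\eta>0$ there are a measurable $\Omega\subset\Delta$ with $\mathbb P(\Omega)>1-\eta$ and a constant $C$ such that
$$\mathbb P\{\lambda\in\Omega:\ e(n)<1/(Dn)\}\le C/D\qquad(n\ge1,\ D\ge1).$$

*Proof.* We use Masur's suspension [M1]. Put $\zeta_i=\pi(i)-i$, so that $\sum\zeta_i=0$. Join $(0,0)$ to $(1,0)$ by two broken lines with sides $(\lambda_i,\zeta_i)$, ordered once by $i$ and once by $\pi(i)$. By irreducibility, the first lies above $[0,1]\times\{0\}$ and the second below it.

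Glue corresponding sides to obtain a translation surface $Q_\lambda$, with $\Sigma$ the image of the vertices. The vertical flow has first return map $T_\lambda$ to this horizontal segment. Its return times are bounded in terms of $d$.

Fix $\lambda$. If $\lambda+s\zeta\in\Delta$, then $|s|\le1$, and $Q_{\lambda+s\zeta}$ is a horizontal shear of $Q_\lambda$. So $T_{\lambda+s\zeta}$ is the return map, on the fixed surface $Q_\lambda$, of the flow in the direction $\theta(s)$ of $(-s,1)$.

For this IET, each point of $O_n$ is joined to $\Sigma$ by a path parallel to $\theta(s)$ of length at most $Cn$. Join two such paths across a shortest $n$-gap. The resulting path has endpoints in $\Sigma$, and its holonomy has nonzero component transverse to $\theta(s)$. It is therefore essential. Its length is at most $Cn$ and its $\theta(s)$-width is at most $e(n)$.

The map $s\mapsto\theta(s)$ is bi-Lipschitz on $[-1,1]$. Lemma 2 thus gives
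$$\operatorname{Leb}\{s:\ \lambda+s\zeta\in\Delta,\ e(n)<1/(Dn)\}\le C_\lambda/D\qquad(n\ge1,\ D\ge1).$$
The best constant in this inequality is a finite measurable function of the line $\lambda+\mathbb R\zeta$. Let $\Omega$ be the part of $\Delta$ covered by the lines where it is below a sufficiently large bound, and apply Fubini's theorem. ∎

Fix such an $\Omega$. The next lemma is a quantitative form of the known link between lower bounds on $e(n)$ and the spacing of orbits; compare [CC, §2].

**Lemma 4.** For all scales $K$ and all $D\ge1$ there are measurable sets $G(K,D)\subset\Omega$ with
$$\mathbb P(\Omega\setminus G(K,D))\le CD^{-1/(2d+4)}$$
such that, for $\lambda\in G(K,D)$ and every $x$:

* **(a)** $|T^\ell x-x|\ge1/(DK)$ for $1\le\ell\le K$;
* **(b)** the set $\{T^jx:0\le j<K/2\}$ meets every open subinterval of $(0,1)$ of length $D/K$.

*Proof.* For bounded $D$ we may take $G(K,D)=\emptyset$, so assume $D$ is large.

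*Separation.* Partition $[0,1)$ by the points $T^{-j}\beta_i$ with $0\le j<\ell$ and $1\le i<d$. Let $[u,u')$ be the piece containing $x$. The map $T^\ell$ is a translation on it, and $u$ and $T^\ell u$ are distinct points of $O_{\ell+1}$. So $|T^\ell x-x|\ge e(2K)$.

Thus (a) holds whenever $e(2K)\ge1/(DK)$. By Lemma 3 this excludes measure at most $C/D$.

*Density.* Let $n,h\ge1$ be integers and put $n_i=(2h)^in$. Suppose that
$$e(n_i)\ge1/(hn_i)\qquad(0\le i\le2d+4).\tag{7}$$
Let $J$ be an $n$-gap with first return time $r$, and put $R_i=n_i-n$. By (6), the set $J_i=\{z\in J:r(z)>R_i\}$ is a union of $n_i$-gaps.

If $J_i$ is nonempty, it has measure at least $1/(hn_i)$. Kac's inequality $\int_Jr\le1$ then shows that $r$ takes a value in
$$(R_i,hn_i]\subset(R_i,R_{i+1}].$$
If $J_{d+2}$ were nonempty, this would apply to $i=0,\dots,d+2$ and give $d+3$ distinct return times. Hence $r\le R_{d+2}$ on $J$.

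It follows that $\bigcup_{0\le j<R_{d+2}}T^{-j}J$ is forward invariant. It is a union of $n_{d+2}$-gaps and contains a dense orbit, so
$$\bigcup_{0\le j<R_{d+2}}T^{-j}J=[0,1).\tag{8}$$
By (6) and (8), each $n_{d+2}$-gap lies in some $T^{-j}J$, and so has length at most $|J|$. Taking $J$ shortest, we see that all $n_{d+2}$-gaps have length at most $1/(2n)$.

Now apply (8) with $n_{d+2}$ in place of $n$. Every orbit segment with $n_{2d+4}$ points meets every $n_{d+2}$-gap. It therefore meets every open interval of length $1/n$.

If $D>K$, then (b) is vacuous. Otherwise let $h$ be the largest integer with $N:=(2h)^{2d+4}\le D/4$, and let $n=\lfloor K/(2N)\rfloor$. Then $n\ge K/D\ge1$ and $n_{2d+4}\le K/2$, so (7) implies (b). By Lemma 3, condition (7) excludes measure at most $C/h\le CD^{-1/(2d+4)}$. ∎

We now estimate returns at a single time. The proof codes an orbit segment by a discrete interval exchange, a device familiar from combinatorics on words [FZ]. The point is that the ranks of the first and last points are two separate coordinates of the code.

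**Lemma 5.** If $K/2<k\le K$, $D\ge1$ and $\varepsilon>0$, then
$$(\mathbb P\times\operatorname{Leb})\{(\lambda,x):\ \lambda\in G(K,D),\ |T_\lambda^kx-x|<\varepsilon\}\le C_dD^{d+2}\varepsilon.$$

*Proof.* Let $(\lambda,x)$ belong to this set, and put $x_j=T^jx$ for $0\le j\le k$. By (a), these points are $1/(DK)$-separated. Give them ranks $0,\dots,k$ in increasing order. Define the *type* of $(\lambda,x)$ to be $(k_1,\dots,k_d;p,q)$, where
$$k_i=\#\{0\le j<k:x_j\in I_i\},\qquad p=\operatorname{rank}x_0,\qquad q=\operatorname{rank}x_k.$$

*Counting types.* We have $\sum k_i=k$, and separation gives $1\le|p-q|\le DK\varepsilon$. So the number of types that occur is at most
$$(k+1)^{d-1}\cdot(k+1)\cdot2DK\varepsilon\le C_dD\varepsilon K^{d+1}.\tag{9}$$

*The type determines the order and the itinerary.* The ranks of $x_0,\dots,x_{k-1}$ form the set $\{0,\dots,k\}\setminus\{q\}$. Listed increasingly, this set splits into consecutive blocks of sizes $k_1,\dots,k_d$, which correspond to $I_1,\dots,I_d$.

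The map $T$ preserves order within each block and reorders the blocks by $\pi$. The ranks of the images form the set $\{0,\dots,k\}\setminus\{p\}$. Hence the type determines the map $\operatorname{rank}x_j\mapsto\operatorname{rank}x_{j+1}$. Iterating from $p$, we recover all the ranks, and also the interval $I_i$ containing each $x_j$ with $j<k$.

*The measure of one type.* Let $E$ be the part of our set with a given type. On $E$, each of
$$x_0,\dots,x_{k-1},\ \beta_0,\dots,\beta_d$$
is a fixed integer linear form in the $d+1$ variables $(\lambda_1,\dots,\lambda_d,x)$. Here we write $\beta_d=\sum\lambda_i$. The order of these numbers is also fixed, if we place $\beta_i$ before any $x_j$ equal to it.

Their consecutive differences are therefore fixed integer linear forms. By (b), these take values in $[0,D/K]$ on $E$. Their partial sums include $x$ and every $\beta_i$, so they span all linear forms on $\mathbb R^{d+1}$.

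Choose $d+1$ independent differences. Their determinant is a nonzero integer. So the parallelepiped on which they all lie in $[0,D/K]$ has volume at most $(D/K)^{d+1}$. It contains the cone
$$\{(s\lambda,sx):(\lambda,x)\in E,\ 0<s\le1\},$$
whose volume is $(\mathbb P\times\operatorname{Leb})(E)$ times a positive constant depending only on $d$. Thus
$$(\mathbb P\times\operatorname{Leb})(E)\le C_d(D/K)^{d+1}.$$
Multiplying by (9) proves the lemma. ∎

### Proof of Theorem A

The convergent case is the first Borel–Cantelli lemma. In the divergent case we may decrease the $a_n$ so that $a_n\le1$ and $a_n\to0$, keeping the sum infinite.

Apply Proposition 1 on $\Omega$, with the conditional probability and the sets of Lemma 4. Let $Y$ be a point, and take
$$X=[0,1)^2,\qquad W_n(x,y)=\mathbf 1\{|T^nx-y|<a_n\},\qquad R_{mn}=\int W_mW_n.$$
Then $a_n\le\int W_n=R_{nn}\le2a_n$. For $m<n$, integrating in $y$ and using invariance of Lebesgue measure gives
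$$R_{mn}\le2\min(a_m,a_n)\operatorname{Leb}\{x:|T^{n-m}x-x|<2\max(a_m,a_n)\}.$$
Lemma 5 now yields (2) with $b=d+2$. So $S_\lambda(\mathbf a)$ has positive measure for almost every $\lambda\in\Omega$. Since $\mathbb P(\Omega)$ can be arbitrarily close to $1$, this holds for almost every $\lambda\in\Delta$.

Suppose $(x,y)\in S_\lambda(\mathbf a)$ and $y$ is interior to some $I_i$. Since $a_n\to0$ and $T$ is a translation near $y$, we have $(Tx,Ty)\in S_\lambda(\mathbf a)$. Thus $S_\lambda(\mathbf a)$ is $T\times T$-invariant modulo null sets. If $\pi$ is not a cyclic shift, then $T\times T$ is ergodic for almost every $\lambda$ by [AF], and the measure is $1$.

If $\pi$ is a cyclic shift, then $T$ is a rotation by an angle $\alpha(\lambda)$ with absolutely continuous distribution, and the classical argument applies. The events $\operatorname{dist}(z+n\alpha,\mathbb Z)<a_n$ are pairwise independent for $(z,\alpha)\in(\mathbb R/\mathbb Z)^2$. So almost surely infinitely many occur. Take $z=x-y$. For $0<y<1$ and large $n$, the balls of radius $a_n$ about $y$ in the circle and in the interval coincide. ∎

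## 5. Translation flows

We use two standard geometric facts. First, uniformly in $y$, we have $\nu(B(y,r))\le Cr^2$ for all $r$, and $\nu(B(y,r))\ge cr^2$ for $r\le1$. Second, the universal cover of $Q$ is CAT(0), so two distinct straight segments with the same endpoints form a non-contractible loop.

In this section $\mathbb P$ is normalized Lebesgue measure on the circle of directions.

### 5.1. Discretization and the convergent case

Apply Vitali's covering lemma to the intervals $(t-f(t),t+f(t))$. It gives countably many times $t_i$, with radii $r_i=f(t_i)>0$, such that:

* the intervals $(t_i-r_i,t_i+r_i)$ are pairwise disjoint;
* whenever $f(t)>0$, there is an $i$ with $f(t)\le2r_i$ and $|t-t_i|\le3r_i$.

The corresponding planar discs are disjoint, and their fivefold enlargements cover all the original discs. Hence $\mathcal A(f)$ is comparable to $\sum r_i^2$.

If $F_\theta^{vt}x\in B(y,f(t))$, then $F_\theta^{vt_i}x\in B(y,(2+3v)r_i)$ for some $i$ with $|t-t_i|\le3$. When $\sum r_i^2<\infty$, almost every $x$ satisfies only finitely many of these conditions. This proves Theorem B(2).

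### 5.2. Setup for the divergent cases

Assume $\sum r_i^2=\infty$. We may multiply all the $r_i$ by any small positive constant. It also suffices to treat $v\in[1,2]$: rescaling the metric of $Q$ then handles each of the countably many ranges $[2^l,2^{l+1}]$, $l\in\mathbb Z$.

Choose $0<\kappa\le1/10$ so that every non-contractible loop is longer than $4\kappa$. Shrink the radii so that $r_i\le\kappa$. By pigeonhole, there is an interval $U\subset[0,1)$ of length at most $\kappa$ such that, with
$$\mathcal I_n=\{i:t_i\in n+U\},\qquad a_n=\sum_{i\in\mathcal I_n}r_i^2\qquad(n\ge1),$$
we have $\sum a_n=\infty$. Disjointness of the intervals gives $a_n\le1$.

For Theorem B(1), put $A_i=B(y,r_i)$ and $Y=Q$. For Theorem C(1), put $A_i=B(y(t_i),r_i)$. For Theorem C(2), use the given sets, which we may assume Borel, and put $t_n=n$, $\mathcal I_n=\{n\}$ and $a_n=\nu(A_n)$. In both parts of Theorem C, let $Y$ be a point.

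In all three cases we apply Proposition 1 with $\omega=\theta$, $X=Q\times[1,2]$, $\mu=\nu\times\operatorname{Leb}$, and
$$E_i=\{(x,v):F_\theta^{vt_i}x\in A_i\},\qquad W_n=\sum_{i\in\mathcal I_n}\mathbf 1_{E_i},\qquad G(K,D)=\mathcal G\Big(8K,\frac1{DK}\Big).$$
Lemma 2 gives (1) with $\delta=1$. Since $\mu(E_i)=\nu(A_i)$, the integral of $W_n$ is comparable to $a_n$.

To check (3), take $\psi(x,v)=g(x)\mathbf 1_{[v_1,v_2]}(v)$ with $g$ continuous. Then
$$\int_{E_i}\psi\,d\mu=\int_{A_i}\frac1{t_i}\int_{v_1t_i}^{v_2t_i}g(F_\theta^{-s}z)\,ds\,d\nu(z).$$
If $F_\theta$ is uniquely ergodic, this equals $\nu(A_i)\big(\int\psi\,d\mu+o(1)\big)$ as $t_i\to\infty$, uniformly in the set $A_i$. So by [KMS], condition (3) holds for almost every $\theta$ and all $y$.

It remains to check (2). Note that if $i\in\mathcal I_m$ and $j\in\mathcal I_n$ with $m\ne n$, then $\tau=|t_i-t_j|$ and $K=K(m,n)$ satisfy
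$$\max(1/2,K/4)\le\tau\le2K.\tag{10}$$

### 5.3. Proof of Theorem B(1)

*Equal indices $m=n$.* Let $i\ne j$ lie in $\mathcal I_n$, and suppose $(x,v)\in E_i\cap E_j$. The trajectory between the two hits has length $v|t_i-t_j|\in[r_i+r_j,2\kappa]$. It can be closed by a path of length less than $r_i+r_j$. The resulting loop has nonzero holonomy and length at most $4\kappa$, which is impossible.

So $W_n^2=W_n$, and we may take $R_{nn}=Ca_n$.

*Distinct indices.* Let $i,j,\tau,K$ be as in (10), with $r_i\le r_j$. Let $\theta\in G(K,D)$ and $\rho=1/(DK)$. Closing a trajectory segment by a shortest path and applying Lemma 2, we obtain
$$\operatorname{dist}(z,F_\theta^{\ell}z)<|\ell|\le4K\quad\Longrightarrow\quad\operatorname{dist}(z,F_\theta^{\ell}z)>\rho.\tag{11}$$
With $\pm$ the sign of $t_j-t_i$, we have
$$\mu(E_i\cap E_j)=\frac1\tau\int_{B(y,r_i)}\operatorname{Leb}(\Lambda_z)\,d\nu(z),\qquad \Lambda_z=\{\ell\in[\tau,2\tau]:F_\theta^{\pm\ell}z\in B(y,r_j)\}.$$

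Suppose $z\in B(y,r_i)$ and $\Lambda_z$ is nonempty. Since $2r_j<1/2\le\tau$, implication (11) gives $\rho<2r_j$.

Choose a maximal $2\rho$-separated subset of $\Lambda_z$, say with $N$ elements. Then $\operatorname{Leb}(\Lambda_z)\le4\rho N$. By (11), the corresponding $N$ points of $Q$ are at mutual distances greater than $\rho$. The balls of radius $\rho/2$ about them are disjoint and lie in $B(y,2r_j)$. Hence $N\le Cr_j^2/\rho^2$, and so $\operatorname{Leb}(\Lambda_z)\le CDKr_j^2$.

By (10), it follows that $\mu(E_i\cap E_j)\le CDr_i^2r_j^2$. Summing over $i$ and $j$ gives
$$\int W_mW_n\,d\mu\le CDa_ma_n\qquad\text{for all }y\in Q\text{ and }\theta\in G(K,D).$$

The sets $G(K,D)$ increase with $D$. Let $D^*_K(\theta)$ be the least integer $D\ge1$ with $\theta\in G(K,D)$, or $\infty$ if there is none. Then $R_{mn}=CD^*_K(\theta)a_ma_n$ is measurable, does not depend on $y$, and satisfies (2) with $b=1$.

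By Proposition 1, for almost every $\theta$ and every $y$, almost every $(x,v)$ has $W_n>0$ infinitely often. Fubini's theorem completes the proof. ∎

### 5.4. Proof of Theorem C

Fix $z\in Q\setminus\Sigma$ and $\tau>0$. Where the trajectory avoids $\Sigma$, the map
$$\Phi(\theta,v)=F_\theta^{v\tau}z\qquad(1\le v\le2)$$
is a local diffeomorphism with Jacobian $v\tau^2$. Two distinct preimages of one point give two distinct straight segments with the same endpoints, and hence a non-contractible loop.

If $\tau\le\kappa$, such a loop would have length at most $4\kappa$. So $\Phi$ is injective, and for every Borel set $A$,
$$(\mathbb P\times\operatorname{Leb})(\Phi^{-1}A)\le C\tau^{-2}\nu(A).\tag{12}$$

Now suppose $K/4\le\tau\le2K$, and let the two preimages have directions $\theta,\theta'\in G(K,D)$. The loop has length at most $8K$ and $\theta$-width at most $4K|\theta-\theta'|$. By Lemma 2, $|\theta-\theta'|>1/(4DK^2)$. So $\Phi$ is at most $CDK^2$-to-one on $G(K,D)\times[1,2]$. The change of variables formula gives
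$$(\mathbb P\times\operatorname{Leb})\big(\Phi^{-1}A\cap(G(K,D)\times[1,2])\big)\le CD\,\nu(A).\tag{13}$$

Take $R_{mn}=\int W_mW_n\,d\mu$. For $t_i<t_j$, invariance of $\nu$ gives
$$\mu(E_i\cap E_j)=\int_{A_i}\operatorname{Leb}\{v\in[1,2]:F_\theta^{v(t_j-t_i)}z\in A_j\}\,d\nu(z).$$
For $m\ne n$, integrate this over $\theta\in G(K(m,n),D)$ and use (10) and (13). Summing over $i$ and $j$ yields
$$\mathbb E\big[R_{mn}\mathbf 1_{G(K(m,n),D)}\big]\le CDa_ma_n.$$

In Theorem C(2), $R_{nn}=a_n$. In Theorem C(1), estimate (12) gives
$$\mathbb ER_{nn}\le Ca_n+C\sum_{i\in\mathcal I_n}r_i^2\sum_{j\ne i,\ r_j\le r_i}\frac{r_j^2}{|t_i-t_j|^2}.$$
The intervals $(t_j-r_j,t_j+r_j)$ are disjoint, and $|u-t_i|\le2|t_j-t_i|$ on the $j$-th one for $j\neq i$. So the inner sum is at most
$$2r_i\sum_{j\ne i}\int_{t_j-r_j}^{t_j+r_j}\frac{du}{(u-t_i)^2}\le2r_i\int_{|u-t_i|\ge r_i}\frac{du}{(u-t_i)^2}=4.$$
Thus $\mathbb ER_{nn}\le Ca_n$. Condition (2) holds in both cases, and Proposition 1 proves Theorem C. ∎
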